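# Kullback–Leibler upper confidence bounds with an instance-free remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the $K$-armed stochastic bandit model, the regret of KL-UCB is at most $\kappa\log T$ plus a remainder, where $\kappa$ is the Lai–Robbins constant. The known remainders depend on the arm distributions and are unbounded over the model. We determine the optimal order in $T$ of a remainder that does not depend on them. For arbitrary distributions on $[0,1]$, empirical KL-UCB with a small bonus has regret at most $\kappa\log T+C(K+\sqrt K(\log T)^{1/4})$ at every horizon, with $C$ a numerical constant. No anytime strategy improves on the order $(\log T)^{1/4}$. The remainder drops to $CK$ if the horizon is known, if the rewards are Bernoulli, or if $\log T$ is replaced by $\log T+\frac12\log\log T$, where the coefficient $\frac12$ is optimal. For one-parameter exponential families, we remove the $\sqrt{\log T}$ term from the bound for kl-UCB and characterize the exploration functions that make it asymptotically optimal in every family. The usual choice $\log t$ is not one of them.

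## 1. Introduction

In a stochastic bandit problem, a player repeatedly picks one of $K$ arms and receives a reward drawn from the unknown distribution $\nu_a$ of that arm. The regret $R_T$ is the expected shortfall after $T$ rounds, relative to an arm with the largest mean $\mu^\star$. A strategy is *anytime* if it does not use $T$. Lai and Robbins (1985) and Burnetas and Katehakis (1996) proved that a strategy with subpolynomial regret throughout a model $\mathcal D$ satisfies $\liminf R_T/\log T\ge\kappa$, where

$$
\kappa=\sum_{a:\,\mu_a<\mu^\star}\frac{\mu^\star-\mu_a}{\mathcal K_{\inf}(\nu_a,\mu^\star)},\qquad \mathcal K_{\inf}(\nu,\mu)=\inf\{\mathrm{KL}(\nu,\nu'):\nu'\in\mathcal D,\ \mathrm E(\nu')>\mu\}.
$$

Cappé, Garivier, Maillard, Munos and Stoltz (2013), abbreviated CGMMS, matched this constant with finite-time bounds. Their Theorem 1 treats kl-UCB in exponential families and has a remainder of order $\sqrt{\log T}$. Their Theorem 2 treats empirical KL-UCB for finitely supported distributions on $[0,1]$ and has a remainder of order $(\log T)^{4/5}\log\log T$.

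Garivier, Hadiji, Ménard and Stoltz (2022) extended the analysis to all distributions on $[0,1]$. For KL-UCB-switch with a known horizon they obtained $\kappa(\log T-\log\log T)+O(1)$, building on the analysis of IMED by Honda and Takemura (2015). Garivier, Ménard and Stoltz (2019) gave a lower bound with a second term of the same order. Ramdas (2026) characterized the models in which the leading term is attainable.

In these upper bounds the remainder depends on the problem, and it blows up as a gap vanishes or as $\mu^\star$ approaches $1$. Guarantees that are uniform over the model do exist (Lattimore, 2018; Qin, Jun and Zhang, 2023), but they lose a constant factor in the leading term. The statement one would like is

$$
R_T\le\kappa\log T+CK\qquad\text{for all problems and all }T,\tag{1}
$$

with $C$ numerical. We show that, for rewards in $[0,1]$, (1) is attainable when the horizon is known and unattainable otherwise, and we find what replaces it. The following bounds hold for all $K\ge2$, all $T\ge3$ and all problems.

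| Rewards | Horizon | Upper bound on $R_T$ |
|---|---|---|
| in $[0,1]$ | unknown | $\kappa\log T+C\big(K+\sqrt K(\log T)^{1/4}\big)$ |
| in $[0,1]$ | unknown | $\kappa(\log T+\frac12\log\log T)+CK$ |
| in $[0,1]$ | known | $\kappa(\log T-\frac12\log\log T)+CK$ |
| Bernoulli | unknown | $\kappa\log T+CK$ |

For every fixed $K$, no strategy can lower the exponent $1/4$ or the coefficients $\pm\frac12$. More generally, for every real $c$ we find the optimal order in $T$ of the remainder that accompanies $\kappa(\log T+c\log\log T)$. On a fixed problem and for large $T$, an instance-dependent bound may be smaller than ours. However, the worst-case excess of KL-UCB-switch over $\kappa\log T$ is of order $\sqrt T$ (Proposition 4).

Several of our tools are borrowed. The dual form of $\mathcal K_{\inf}$ is due to Honda and Takemura (2010). Mixtures of martingales go back to Robbins (1970), and were applied to $\mathcal K_{\inf}$ by Agrawal, Juneja and Koolen (2021) and by Orabona and Jun (2024). The square-root factor in our deviation bounds is classical in parametric models (Lai, 1988; Maillard, 2018). Step 2 of our lower bound adapts Pollak's (1978) insight that a sequential test must pay this factor for not knowing the alternative.

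**Outline.** Section 2 fixes the notation, and Section 3 gives the algorithm and a decomposition of its regret. Section 4 treats exponential families, Section 5 bounded rewards, and Section 6 the lower bounds. The remaining proofs are in the appendices.

## 2. Setup and notation

Arm $a$ carries an i.i.d. sequence $X_{a,1},X_{a,2},\dots$ with law $\nu_a$ and mean $\mu_a$, and its $n$th pull returns $X_{a,n}$. The sequences of different arms are independent. The first $n$ rewards of arm $a$ have empirical distribution $\widehat\nu_{a,n}$ and mean $\widehat\mu_{a,n}$.

The arm pulled at round $t$ is $A_t$, and $N_a(t)$ counts the pulls of $a$ up to round $t$. We fix an optimal arm $a^\star$ and put $\Delta_a=\mu^\star-\mu_a$, so that $R_T=\sum_a\Delta_a\,\mathbb E[N_a(T)]$. A strategy is *asymptotically optimal* in a model if $R_T/\log T\to\kappa$ on each of its problems.

We write $\mathrm{kl}$ for the Bernoulli divergence. The letter $C$ denotes numerical constants, which may change from line to line. Subscripts, as in $C_\alpha$, list the only parameters on which a constant depends.

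## 3. The KL-UCB algorithm with a bonus

Consider first an exponential family with open interval of means $I$. Let $d(\mu,\mu')$ be the divergence between its members with means $\mu$ and $\mu'$, extended by continuity to the endpoints as in CGMMS. Set

$$
V_{a,n}(x,r)=U_{a,n}(x)=\sup\{\mu\in\overline I:\ n\,d(\widehat\mu_{a,n},\mu)\le x\}.
$$

In the model of all distributions on $[0,1]$, set

$$
U_{a,n}(x)=\sup\{\mu\in[0,1):\ n\,\mathcal K_{\inf}(\widehat\nu_{a,n},\mu)\le x\},\qquad V_{a,n}(x,r)=1-\big(1-U_{a,n}(x)\big)e^{-r/n}.
$$

> **Algorithm 1.** *Parameters:* nondecreasing functions $f\ge1$ and $r\ge0$.
> Pull each arm once. Then, for $t\ge K$, pull an arm $A_{t+1}$ that maximizes $V_a(t)=V_{a,N_a(t)}(f(t),r(t))$.

With $r=0$, this is kl-UCB in the first model and empirical KL-UCB in the second. A positive $r$ adds a bonus of at most $r/n$ to the index.

### 3.1. General analysis of performance

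We assume that, for some $\alpha\ge0$,

$$
f(t)\ge\tfrac34\log t-\alpha\qquad\text{for all }t\le T.\tag{2}
$$

Fix a suboptimal arm $a$ and a level $m_a\in(\mu_a,\mu^\star)$. For integers $k\ge1$, put $t_k=\exp(4(k+1+\alpha)/3)$. Define

$$
\begin{aligned}
M_a(\mu,x)&=\#\{n\ge1:\ V_{a,n}(x,r(T))\ge\mu\},\\
D_a&=\#\{K\le t<T:\ A_{t+1}=a,\ V_{a^\star}(t)<m_a\},\\
\mathcal B_k&=\{\exists\,n\le t_k:\ U_{a^\star,n}(k)<\mu^\star\}.
\end{aligned}
$$

**Proposition 1.** *Under (2),*

$$
\mathbb E[N_a(T)]\le1+\mathbb E\big[M_a(\mu^\star,f(T))\big]+\mathbb E[D_a]+\sum_{k\ge1}\mathbb P(\mathcal B_k)\min\big\{t_k,\ \mathbb E[M_a(m_a,k+1)]\big\}.
$$

*Proof.* If $A_{t+1}=a$ with $t\ge K$, then $V_a(t)\ge V_{a^\star}(t)$. Distinct rounds of this kind have distinct values of $N_a(t)$. Since $V_{a,n}(x,r)$ is nondecreasing in $x$ and $r$, at most $M_a(\mu^\star,f(T))$ of these rounds have $V_{a^\star}(t)\ge\mu^\star$. Exactly $D_a$ of them have $V_{a^\star}(t)<m_a$.

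Group the remaining rounds by $k=\lfloor f(t)\rfloor$. A round of group $k$ satisfies $t\le t_k$ by (2), and it can occur only on $\mathcal B_k$. Group $k$ therefore has at most $\mathbf 1_{\mathcal B_k}\min\{t_k,M_a(m_a,k+1)\}$ elements. The two factors depend on different arms, so they are independent. ∎

The leading term is evaluated at $\mu^\star$ itself, not at a slightly smaller level. Consequently we never need a modulus of continuity for $\mathcal K_{\inf}$.

## 4. Rewards in a canonical one-dimensional exponential family

Let the model be a regular family with densities $\exp(\theta x-b(\theta))$, and let $\theta(\mu)$ be the parameter with mean $\mu$. For $\mu>\mu_a$, put

$$
v_a(\mu)=1+\operatorname{Var}(\nu_a)\left(\frac{\theta(\mu)-\theta(\mu_a)}{d(\mu_a,\mu)}\right)^2.
$$

**Theorem 1.** *Under (2), for every suboptimal arm $a$ and every $m\in(\mu_a,\mu^\star)$, kl-UCB satisfies*

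$$
\mathbb E[N_a(T)]\le\frac{f(T)}{d(\mu_a,\mu^\star)}+3v_a(\mu^\star)+C_\alpha\left(\frac1{d(\mu_a,m)}+v_a(m)\right)+\frac1{d(m,\mu^\star)}\sum_{t<T}e^{-f(t)}.
$$

For the choice $f(t)=\log t+3\log\log t$ of CGMMS, the bound is $f(T)/d(\mu_a,\mu^\star)+O(1)$, with no term in $\sqrt{\log T}$. The last sum identifies exactly how much exploration is needed.

**Corollary 1.** *Let $f\ge1$ be nondecreasing, with $f(t)/\log t\to1$. Then kl-UCB is asymptotically optimal in every regular one-parameter exponential family if and only if $\sum_{t\le T}e^{-f(t)}=o(\log T)$. When this condition fails, optimality already fails for exponential distributions.*

Thus it is enough that $f(t)-\log t\to\infty$, however slowly. The choice $f(t)=\log t$, recommended in practice by CGMMS, is not enough. Maillard (2018) supports that choice under additional conditions on the family, and Corollary 1 shows that some condition is needed. The obstruction is a very small first reward from the optimal arm. Related effects appear in Fan and Glynn (2021) and in Qin, Jun and Zhang (2025).

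## 5. Bounded rewards

From now on, $\mathcal D$ is the set of all distributions on $[0,1]$. We make no assumption on supports or means. If $\mu^\star=1$, then $\mathcal K_{\inf}(\nu_a,\mu^\star)=\infty$ and $\kappa=0$.

### 5.1. Regret analysis

For $c\le1/2$, define the nondecreasing function

$$
g_c(t)=\max\{2,\ \log t+c\log\log t\}\quad(t\ge3),\qquad g_c(1)=g_c(2)=2.
$$

**Theorem 2 (unknown horizon).** *Let $c\le1/2$ and $\gamma=(1-2c)/4$. Run Algorithm 1 with $f=g_c-1$. Take $r(t)=(\log t)^\gamma/\sqrt K$ if $c<1/2$, and $r=0$ if $c=1/2$. Then, for all $K\ge2$, all $T\ge3$ and all problems,*

$$
R_T\le\kappa\,g_c(T)+C_c\big(K+\sqrt K(\log T)^\gamma\big).\tag{3}
$$

**Theorem 3 (known horizon).** *Let $c\le-1/2$, $\gamma=-(1+2c)/4$ and $T\ge3$. With the constant functions $f\equiv g_c(T)-1$ and $r\equiv(\log T)^\gamma/\sqrt K$, Algorithm 1 satisfies (3) at horizon $T$, for all $K\ge2$ and all problems.*

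**Theorem 4.** *With $f(t)=\max\{1,\log t-2\}$ and $r=0$, for all $K\ge2$, all $T\ge1$ and all problems,*

$$
R_T\le\sum_{a:\,\Delta_a>0}\frac{\Delta_a\log T}{\mathrm{kl}(\mu_a,\mu^\star)}+CK.
$$

*In particular, kl-UCB satisfies (1) on all Bernoulli problems.*

The first three rows of the table in Section 1 are Theorem 2 with $c=0$ and $c=1/2$, and Theorem 3 with $c=-1/2$. In these cases the maximum in $g_c$ matters only for $T\le11$, where $R_T\le11$. The second and fourth rows concern the algorithms of CGMMS themselves, with a different $f$.

### 5.2. Two results of independent interest

The terms of Proposition 1 are controlled by the next two statements. They concern a single arm with law $\nu$, so we drop the subscript $a$.

**Proposition 2.** *Let $\mathrm E(\nu)<\mu<1$, $\Delta=\mu-\mathrm E(\nu)$ and $x,r\ge0$. Then*

$$
\Delta\,\mathbb E\big[1+\#\{n\ge1:V_n(x,r)\ge\mu\}\big]\le\frac{\Delta\,(x+1)}{\mathcal K_{\inf}(\nu,\mu)}+5r+2.
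$$

Let $\Pi$ be the infinite measure on $(0,1)$ with density $1/(\lambda\sqrt{1-\lambda})$.

**Proposition 3.** *Let $\mathrm E(\nu)=\mu^\star\in(0,1)$, $x\ge1$, $r\ge0$ and $t\ge1$. Let $\mu=\mu^\star-\varepsilon$ with $0<\varepsilon<\mu^\star$. Then*

$$
\mathbb P\{\exists\,n\le t:U_n(x)<\mu^\star\}\le5\sqrt x\,e^{-x}\log(32t),\tag{4}
$$

$$
\mathbb P\{\exists\,n:V_n(x,r)<\mu\}\le5\sqrt x\,e^{-x}\int\exp\Big(-\frac{r\lambda}2-\frac{\varepsilon x}{8\lambda}\Big)\,\Pi(d\lambda),\tag{5}
$$

$$
\mathbb P\{\exists\,n:U_n(x)<\mu\}\le5\sqrt x\,e^{-x}\int\exp\Big(-\frac{\varepsilon x}{5\lambda^{1/5}(\mu(1-\mu))^{1/3}}\Big)\,\Pi(d\lambda).\tag{6}
$$

## 6. Lower bounds on the remainder

The next theorem applies to all strategies, including randomized ones. Its proof uses only distributions supported on $\{0,\frac12,1\}$, so it also covers the finitely supported model of CGMMS.

**Theorem 5.** *Fix $K\ge2$. In each case below there is $\beta>0$, depending only on $c$, such that the conclusion holds for all $T\ge T_0(c,K)$.*

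*(i) Let $c<1/2$ and $\gamma=(1-2c)/4$. For every strategy, there are a round $t\in[\sqrt T,T]$ and a problem on which $R_t>\kappa\,g_c(t)+\beta(\log T)^\gamma$.*

*(ii) Let $c<-1/2$ and $\gamma=-(1+2c)/4$. For every strategy, possibly tuned with $T$, there is a problem on which $R_T>\kappa\,g_c(T)+\beta(\log T)^\gamma$.*

Hence the exponents in Theorems 2 and 3 are optimal for every $c$. Taking $c=0$ in (i) shows that no anytime strategy satisfies (1).

Informally, the exponent $1/4$ arises as follows. A remainder $\rho$ lets a strategy raise its exploration level by about $\rho\delta$ on a Bernoulli arm with gap $\delta$. This is of little help when $\delta\le1/\rho$. Such an arm may in fact beat a deterministic arm by $\delta/\log T$, and overlooking it then costs about $\delta\sqrt{\log T}$ in expectation. So $\rho$ must be at least of order $\sqrt{\log T}/\rho$.

Finally, strategies that are minimax optimal, such as KL-UCB-switch, are far from satisfying (3).

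**Proposition 4.** *Let $K=2$, $Q>0$ and $T\ge320Q^2$. If a strategy has $R_T\le Q\sqrt T$ on all problems, then there is a problem with $\kappa\le1/2$ on which $R_T\ge\frac Q2e^{-320Q^2}\sqrt T$.*

## 7. Conclusion

For bounded rewards, the asymptotic lower bound $\kappa\log T$ is also an upper bound at every horizon, up to a remainder that is the same for all problems. For fixed $K$, the best such remainder is bounded when the horizon is known, and has exact order $(\log T)^{1/4}$ when it is not.

The numerical constants produced by our proofs are large, and we have not optimized them. We do not show that the factor $\sqrt K$ in (3) is optimal. For general exponential families, the remainder in Theorem 1 still depends on the problem.

## Appendix A. Proofs for Section 4

### A.1. Proof of Theorem 1

Put $d_+(y,\mu)=d(y,\mu)\mathbf 1\{y<\mu\}$. For $\mu\in I$, we have $U_{a,n}(x)\ge\mu$ if and only if $n\,d_+(\widehat\mu_{a,n},\mu)\le x$. Moreover,

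$$
d_+(y,\mu)=\sup_{\theta\le\theta(\mu)}\{(\theta-\theta(\mu))y-b(\theta)+b(\theta(\mu))\}.
$$

We use two classical inequalities. The first is due to Stone (1972). If a random walk $S_n$ has steps $Z$ with positive mean and finite variance, then for $x\ge0$,

$$
\sum_{n\ge1}\mathbb P\{S_n\le x\}\le \frac x{\mathbb E Z}+\frac{3\,\mathbb E[Z^2]}{(\mathbb EZ)^2}.
$$

The second is the maximal Chernoff bound: for $j\ge1$ and $u>0$,

$$
\mathbb P\{\exists\,n\ge j:\ d_+(\widehat\mu_{a^\star,n},\mu^\star)>u\}\le e^{-ju}.\tag{7}
$$

For $\mu>\mu_a$, take $\theta=\theta(\mu_a)$ in the supremum. This bounds $n\,d_+(\widehat\mu_{a,n},\mu)$ from below by a random walk whose steps have mean $d(\mu_a,\mu)$ and variance $(\theta(\mu)-\theta(\mu_a))^2\operatorname{Var}(\nu_a)$. Stone's inequality gives

$$
\mathbb E[M_a(\mu,x)]\le x/d(\mu_a,\mu)+3v_a(\mu).
$$

Take $m_a=m$. For $y\le m$,

$$
d(y,\mu^\star)-d(y,m)-d(m,\mu^\star)=(m-y)(\theta(\mu^\star)-\theta(m))\ge0.
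$$

Hence $U_{a^\star,n}(x)<m$ implies $n\,d_+(\widehat\mu_{a^\star,n},\mu^\star)>x+n\,d(m,\mu^\star)$. By (7) and a union bound over $n$, we get $\mathbb E[D_a]\le\sum_{t<T}e^{-f(t)}/d(m,\mu^\star)$.

Applying (7) on each range $2^i\le n<2^{i+1}$ gives $\mathbb P(\mathcal B_k)\le(1+\log_2t_k)e^{-k/2}$. Therefore $\sum_k(k+1)\mathbb P(\mathcal B_k)\le C_\alpha$. Proposition 1 now gives the theorem, since $v_a\ge1$. ∎

### A.2. Proof of Corollary 1

Sufficiency follows from Theorem 1 and the Lai–Robbins lower bound.

For necessity, suppose that kl-UCB is asymptotically optimal for exponential distributions, where $d(y,\mu)=y/\mu-1-\log(y/\mu)$. Take two arms with $\mu_1=2$ and $\mu_2=1$. The event $G=\{\widehat\mu_{2,n}\ge1/2\text{ for all }n\}$ has positive probability, because it says that a random walk with positive drift stays nonnegative.

If $X_{1,1}\le e^{-f(t)-1}/2$, then $d(X_{1,1},1/2)>f(t)$, so $U_{1,1}(f(s))<1/2$ for all $s\le t$. If $G$ also holds, arm 1 is pulled only once up to round $t$. By independence, there is $q>0$ such that

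$$
\mathbb P\{N_2(T)\ge t-1\}\ge q\,e^{-f(t)}\qquad(2\le t\le T).
$$

Fix $\eta\in(0,1)$ and let $n_T=\lfloor(1-\eta)\log T/d(1,2)\rfloor$. Theorem 2 of Lai and Robbins (1985) states that subpolynomial regret on the whole family implies $\mathbb P\{N_2(T)\ge n_T\}\to1$. Thus

$$
\mathbb E[N_2(T)]\ge(1-o(1))\,n_T+q\sum_{t=n_T+2}^Te^{-f(t)}.
$$

The left side is $(1+o(1))\log T/d(1,2)$. Also $\sum_{t\le n_T+1}e^{-f(t)}=o(\log T)$, because $f\to\infty$. Letting $\eta\downarrow0$ gives $\sum_{t\le T}e^{-f(t)}=o(\log T)$. ∎

## Appendix B. Proofs for Section 5

### B.1. Dual form of the index

For $\mu<1$ and rewards $X_1,X_2,\dots$ with law $\nu$, put

$$
y_i=\frac{\mu-X_i}{1-\mu},\qquad W_n(\lambda)=\sum_{i\le n}\log(1+\lambda y_i),\qquad B=\frac\mu{1-\mu},
$$

so that $y_i\in[-1,B]$. For $\mu\in(0,1)$, the variational formula of Honda and Takemura (2010), reproved in Garivier et al. (2022), states that

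$$
\mathcal K_{\inf}(\nu,\mu)=\max_{0\le\lambda\le1}\mathbb E\log(1+\lambda y_1),\qquad\text{and a maximizer satisfies }\ \mathbb E\Big[\frac1{1+\lambda y_1}\Big]\le1.\tag{8}
$$

We also use the standard bounds $\mathcal K_{\inf}(\nu,\mu)\ge\mathrm{kl}(\mathrm E(\nu),\mu)\ge2(\mu-\mathrm E(\nu))^2$, valid for $\mu\ge\mathrm E(\nu)$.

As a function of $\mu<1$, the quantity $\max_\lambda W_n(\lambda)$ is nondecreasing and lower semicontinuous, and it vanishes for $\mu\le0$. Hence $U_n(x)\ge\mu$ if and only if $\max_\lambda W_n(\lambda)\le x$.

With $s=r/n$, the inequality $V_n(x,r)\ge\mu$ means $U_n(x)\ge1-(1-\mu)e^s$. Passing to this level multiplies each $1+y_i$ by $e^{-s}$. The bijection $\lambda'=\lambda e^s/(1-\lambda+\lambda e^s)$ of $[0,1]$ satisfies

$$
1-\lambda'+\lambda'(1+y_i)e^{-s}=\frac{1+\lambda y_i}{1-\lambda+\lambda e^s}.
$$

Therefore, with $p_n(\lambda)=n\log(1-\lambda+\lambda e^{r/n})$,

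$$
V_n(x,r)\ge\mu\iff W_n(\lambda)\le x+p_n(\lambda)\ \text{ for all }\lambda\in[0,1].\tag{9}
$$

Concavity of the logarithm gives $p_n(\lambda)\ge r\lambda$. For $n\ge r$, we also have $p_n(\lambda)\le n\lambda(e^{r/n}-1)\le2r\lambda$.

### B.2. Proof of Proposition 2

Write $\mathcal K=\mathcal K_{\inf}(\nu,\mu)>0$, and let $\lambda>0$ be a maximizer in (8). The walk $S_n=W_n(\lambda)$ has steps $Z$ satisfying

$$
\mathbb EZ=\mathcal K,\qquad\mathbb Ee^{-Z}\le1,\qquad Z\le z:=\log(1+\lambda B).
$$

*Step 1: size of the steps.* We claim that

$$
z\Delta\le2\mu\mathcal K\qquad\text{and}\qquad\lambda\Delta\le2\mathcal K.\tag{10}
$$

Let $\chi(u)=\int_0^1\frac{1-v}{1+vu}\,dv$. This function is decreasing, and Taylor's formula gives $(1+u)\log(1+u)-u=u^2\chi(u)$. Put $\chi_0=\chi(\lambda B)\le1/2$. For $-1<u\le\lambda B$,

$$
\log(1+u)\ge\frac u{1+u}+\chi_0\frac{u^2}{1+u}=\chi_0u+(1-\chi_0)\frac u{1+u}.
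$$

Take $u=\lambda y_1$ and integrate. The last term has nonnegative mean by (8), so $\mathcal K\ge\chi_0\lambda B\Delta/\mu$.

Chebyshev's integral inequality, applied to the decreasing functions $1-v$ and $1/(1+v\lambda B)$, gives $\chi_0\lambda B\ge z/2$. This proves the first part of (10). The second part follows from $z\ge\lambda\log(1+B)\ge\lambda\mu$.

*Step 2: time spent below a level.* For $\ell\ge0$, we claim that

$$
\mathcal K\sum_{n\ge0}\mathbb P\{S_n\le\ell\}\le\ell+z+1.\tag{11}
$$

Let $\psi(s)=s$ for $s\le\ell+z$, and $\psi(s)=\ell+z+1-e^{\ell+z-s}$ otherwise. Then $\psi(s)$ is a convex nonincreasing function of $e^{-s}$. Jensen's inequality and $\mathbb Ee^{-Z}\le1$ give $\mathbb E\psi(s+Z)\ge\psi(s)$ for all $s$. For $s\le\ell$, the difference between the two sides is exactly $\mathcal K$. Summing these increments along the walk proves (11), since $\psi(0)=0$ and $\psi\le\ell+z+1$.

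*Step 3.* By (9), if $n\ge r$ and $V_n(x,r)\ge\mu$, then $S_n\le x+2r\lambda$. At most $r$ positive integers are smaller than $r$. The left side of the proposition is therefore at most

$$
r\Delta+\frac{\Delta(x+2r\lambda+z+1)}{\mathcal K},
$$

where the term $n=0$ of (11) accounts for the additional $1$. Now apply (10). ∎

### B.3. Proof of Proposition 3

The following deterministic lemma compares a maximum with a mixture.

**Lemma 1.** *Let $y_1,\dots,y_n\in[-1,B]$ and $r\ge0$. Suppose that $H(\lambda)=\sum_i\log(1+\lambda y_i)-r\lambda$ attains its maximum $H^*\ge1$ over $[0,1]$ at $\widehat\lambda$. Then:*

*(a) $\displaystyle\int_{\widehat\lambda/2}^{\widehat\lambda}e^{H}\,d\Pi\ge e^{H^*}\big/\big(5\sqrt{H^*}\big)$;*

*(b) $H^*\le(n+r)\widehat\lambda^2B$;*

*(c) if $r=0$, then $\widehat\lambda>1/(4n)$.*

*Proof.* The function $H$ is concave with $H(0)=0$, so $\widehat\lambda>0$. Put $\delta=1-\widehat\lambda$, and for $u\in[0,1]$ put $J(u)=H^*-H((1-u)\widehat\lambda)$. Concavity gives $J(u)\le uH^*$.

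Suppose for the moment that $\delta>0$. Put $w_i=(1+\widehat\lambda y_i)^{-1}-1$, so that $0<1+w_i\le1/\delta$. The equation $H'(\widehat\lambda)=0$ reads $\sum_iw_i=-r\widehat\lambda$, and it yields

$$
J(u)=\sum_ih(uw_i),\qquad h(w)=w-\log(1+w)=w^2\int_0^1\frac{v\,dv}{1+vw}.
$$

In particular $H^*=\sum_ih(w_i)$. For $u,v\in[0,1]$ we have $1+vw_i\le(1+uvw_i)/\delta$. Hence $J(u)\le u^2H^*/\delta$.

(a) Let $u_0=\frac12\max\{1/H^*,\sqrt{\delta/H^*}\}\le\frac12$. Whether or not $\delta>0$, the bounds above give $J(u)\le1/2$ for $u\le u_0$. The interval $[(1-u_0)\widehat\lambda,\widehat\lambda]$ has $\Pi$-measure at least $u_0/\sqrt{\delta+u_0}$. Since $\delta+u_0\le6u_0^2H^*$, this measure is at least $1/\sqrt{6H^*}$. Finally, $\sqrt{6e}\le5$.

(b) Concavity gives $H^*\le\widehat\lambda(\sum_iy_i-r)$, which settles the case $\widehat\lambda=1$. If $\widehat\lambda<1$, the concave function $y\mapsto y/(1+\widehat\lambda y)$ lies above its chord on $[-1,B]$. Thus

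$$
r=\sum_i\frac{y_i}{1+\widehat\lambda y_i}\ge\frac{\sum_iy_i-n\widehat\lambda B}{(1-\widehat\lambda)(1+\widehat\lambda B)}.
$$

It follows that $\sum_iy_i-r\le(n+r)\widehat\lambda B$.

(c) Suppose that $\widehat\lambda\le1/(4n)$. Then $w_i\le\widehat\lambda/\delta\le1/(3n)$. Since $\sum_iw_i=0$, the positive parts and the negative parts of the $w_i$ each sum to at most $1/3$. As $h(w)\le|w|$ for $w\ge-1/3$, we get $H^*\le2/3$, a contradiction. ∎

We now prove the proposition. For (4), take $\mu=\mu^\star$ and $\varepsilon=0$. For (4) and (6), take $r=0$. Put $\eta=\varepsilon/(1-\mu)\in[0,1)$. For each $\lambda$, the process

$$
Z_n(\lambda)=e^{W_n(\lambda)}(1-\lambda\eta)^{-n}
$$

is a nonnegative martingale with mean one. It satisfies $Z_n(\lambda)\ge\exp(H(\lambda)+r\lambda+n\lambda\eta)$.

On each of the three events, (9) provides an $n$ with $H^*>x$. Suppose that a deterministic function $\omega\ge0$ then satisfies $\omega Z_n\ge e^H$ on $[\widehat\lambda/2,\widehat\lambda]$. Since $e^u/\sqrt u$ increases for $u\ge1$, Lemma 1(a) gives $\int\omega Z_n\,d\Pi\ge e^x/(5\sqrt x)$. By Ville's maximal inequality, the event has probability at most $5\sqrt x\,e^{-x}\int\omega\,d\Pi$. It remains to choose $\omega$.

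For (4), Lemma 1(c) allows $\omega=\mathbf 1_{[1/(8t),1]}$, and $\Pi([u,1))\le\log(4/u)$.

For (5), Lemma 1(b) gives $n+r\ge x/(4\lambda^2B)$ whenever $\lambda\ge\widehat\lambda/2$. Since $\eta\le1$ and $\eta/B\ge\varepsilon$,

$$
r\lambda+n\lambda\eta\ge\frac{r\lambda}2+\frac{(n+r)\lambda\eta}2\ge\frac{r\lambda}2+\frac{\varepsilon x}{8\lambda}.
$$

So we may take for $\omega$ the integrand of (5).

For (6), we also have $H^*\le n\log(1+B)\le6nB^{1/6}$. A geometric mean of this bound and Lemma 1(b) gives, for $\lambda\ge\widehat\lambda/2$,

$$
x\le n(4\lambda^2B)^{3/5}(6B^{1/6})^{2/5}\le5n\lambda^{6/5}B^{2/3}.
$$

Hence $n\lambda\eta\ge\varepsilon x/(5\lambda^{1/5}\mu^{2/3}(1-\mu)^{1/3})$. Since $\mu^{2/3}\le\mu^{1/3}$, we may take for $\omega$ the integrand of (6). ∎

### B.4. Proofs of Theorems 2, 3 and 4

If $\mu^\star=1$, the optimal arm always has index $1$. By (9) with $\lambda=1/2$ and $\mu\uparrow1$, an arm that has returned a reward below $1$ has index below $1$, and it is never pulled again. A suboptimal arm is thus pulled at most $1/\nu_a([0,1))\le1/\Delta_a$ times on average, so $R_T\le K$.

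From now on $0<\mu^\star<1$, and we take $m_a=\mu^\star-\Delta_a/2$. In each theorem, (2) holds with a constant $\alpha$ that is numerical or depends only on $c$.

*A common bound.* We apply Proposition 2 at level $m_a$, where $\mathcal K_{\inf}(\nu_a,m_a)\ge\Delta_a^2/2$. It gives

$$
\Delta_a\,\mathbb E[M_a(m_a,k+1)]\le\frac{2(k+2)}{\Delta_a}+10r(T)+4.
$$

Since a minimum is at most a geometric mean,

$$
\Delta_a\min\{t_k,\mathbb E[M_a(m_a,k+1)]\}\le\sqrt{2(k+2)t_k}+10r(T)+4.
$$

By (4), $\mathbb P(\mathcal B_k)\le5\sqrt k\,e^{-k}\log(32t_k)$, while $\sqrt{t_k}=C_\alpha e^{2k/3}$. The series in Proposition 1, multiplied by $\Delta_a$, is therefore at most $C_\alpha(1+r(T))$. Applying Proposition 2 at level $\mu^\star$ and summing over the arms, we obtain

$$
R_T\le\kappa\,(f(T)+1)+C_\alpha K(1+r(T))+\sum_a\Delta_a\,\mathbb E[D_a].\tag{12}
$$

Only the last sum remains to be bounded.

*Theorem 2 with $c<1/2$, and Theorem 3.* A round counted by $D_a$ has $\Delta_a\le2(\mu^\star-V_{a^\star}(t))$, and each round is counted for at most one arm. Integrate (5) over $\varepsilon$, and use $\int_0^1e^{-r\lambda/2}(1-\lambda)^{-1/2}\,d\lambda\le C/(1+r)$. This gives

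$$
\sum_a\Delta_a\,\mathbb E[D_a]\le2\sum_{t=K}^{T-1}\mathbb E\big[(\mu^\star-V_{a^\star}(t))_+\big]\le C\sum_{t=K}^{T-1}\frac{e^{-f(t)}}{(1+r(t))\sqrt{f(t)}}.
$$

In Theorem 2 we have $c+\frac12+\gamma=1-\gamma$. The last sum is then at most

$$
C_c\sqrt K\sum_{2\le t<T}\frac{(\log t)^{\gamma-1}}t\le C_c\sqrt K(\log T)^\gamma.
$$

In Theorem 3 it is at most $C_c\sqrt K(\log T)^{-c-1/2-\gamma}=C_c\sqrt K(\log T)^\gamma$. In both cases $Kr(T)=\sqrt K(\log T)^\gamma$, so (12) gives (3).

*Theorem 2 with $c=1/2$.* Let $n_k=\#\{t:\lfloor f(t)\rfloor=k\}$. Then

$$
\mathbb E[D_a]\le\sum_{k\ge1}n_k\,\mathbb P\{\exists\,n:U_{a^\star,n}(k)<m_a\}.\tag{13}
$$

Here $n_k\le Ce^k/\sqrt k$. By (5) with $r=0$ and $\varepsilon=\Delta_a/2$,

$$
\mathbb E[D_a]\le C\int\sum_{k\ge1}e^{-\varepsilon k/(8\lambda)}\,\Pi(d\lambda)\le\frac C\varepsilon\int\lambda\,\Pi(d\lambda)\le\frac C{\Delta_a}.
$$

So the last sum in (12) is at most $CK$.

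*Theorem 4.* We may assume $T\ge21$, so that $f(T)+1=\log T-1$. Now $n_k\le e^{k+3}$ in (13). We apply (6) with $\varepsilon=\Delta_a/2$. Since $\sum_{k\ge1}\sqrt k\,e^{-k/s}\le Cs^{3/2}$ for all $s>0$, and $\int\lambda^{3/10}\,\Pi(d\lambda)<\infty$, we get

$$
\Delta_a\,\mathbb E[D_a]\le C\sqrt{m_a(1-m_a)/\varepsilon}.
$$

Next, $m_a(1-m_a)\le\mu^\star(1-\mu^\star)+\varepsilon$ and $\mathrm{kl}(\mu_a,\mu^\star)\le\Delta_a^2/(\mu^\star(1-\mu^\star))$. Hence

$$
\Delta_a\,\mathbb E[D_a]\le C\sqrt{1+\frac{2\Delta_a}{\mathrm{kl}(\mu_a,\mu^\star)}}\le\frac{\Delta_a}{\mathrm{kl}(\mu_a,\mu^\star)}+C.
$$

Substitute this in (12) and use $\mathcal K_{\inf}(\nu_a,\mu^\star)\ge\mathrm{kl}(\mu_a,\mu^\star)$. For Bernoulli arms this last inequality is an equality, and the two indices of Section 3 coincide. ∎

## Appendix C. Proofs for Section 6

Let $\mathbb P_p$ denote the problem in which arm 1 is Bernoulli with mean $p$ and all other arms always return $1/2$. By (8):

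- for $p<1/2$, we have $\kappa=(1/2-p)/\mathrm{kl}(p,1/2)$;
- for $p=1/2+\varepsilon$, we have $\kappa=(K-1)\varepsilon/\xi$, where $\xi=-\log(1-2\varepsilon)\ge2\varepsilon$.

If an event $F$ depends on arm 1 only through its first $n$ rewards, the Cauchy–Schwarz inequality gives

$$
\mathbb P_p(F)^2\le\exp\Big(\frac{n(p-p')^2}{p'(1-p')}\Big)\,\mathbb P_{p'}(F).\tag{14}
$$

### C.1. Proof of Theorem 5

Put $L=\log T$ and $g=g_c$. Let $J=\lfloor L/2\rfloor$ in case (i) and $J=1$ in case (ii). For $0\le j<J$, let $T_j=\lfloor2^{-j}T\rfloor$. Throughout, $T$ is large in terms of $c$ and $K$ only. In particular $T_j\ge\sqrt T$ and $g(T_j)\le2L$.

Suppose that, for some $\beta\le1$, a strategy satisfies

$$
R_{T_j}\le\kappa\,g(T_j)+\beta L^\gamma\qquad\text{for all }j\text{ and all problems}.\tag{15}
$$

We show that $\beta$ cannot be too small. Set

$$
\delta=L^{-\gamma},\qquad\varepsilon=\delta/L,\qquad p'=\tfrac12+\varepsilon,\qquad n_0=\lfloor L/(180\delta^2)\rfloor,\qquad \ell=6+2\gamma.
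$$

If all positive gaps of a problem are at least $\varepsilon/L$, then $\kappa\le KL/(2\varepsilon)$. On such a problem, (15) implies that

$$
\text{the expected number of suboptimal pulls up to }T_j\text{ is at most }L^\ell.\tag{16}
$$

In Steps 1 and 2, fix $t=T_j$. Let $p=\frac12-\Delta$ with $\Delta\in[\delta,2\delta]$, and let $E_t=\{n_0\le N_1(t)\le t/2\}$.

*Step 1: $\mathbb P_p(E_t)\ge1-1/L$.* By (16) and Markov's inequality, both $\mathbb P_p\{N_1(t)>t/2\}$ and $\mathbb P_{p'}\{N_1(t)<n_0\}$ are at most $2L^\ell/\sqrt T$. For $n=n_0$, the exponent in (14) is at most $45\delta^2n_0\le L/4$. Hence $\mathbb P_p\{N_1(t)<n_0\}^2\le2L^\ell T^{-1/4}$, and the claim follows.

*Step 2: the optimal arm is sometimes overlooked.* We have $2\Delta^2\le\mathrm{kl}(p,\frac12)\le4\Delta^2$. Thus (15) gives $\mathrm{kl}(p,\frac12)\,\mathbb E_p[N_1(t)]\le g(t)+8$. Furthermore,

$$
\mathrm{kl}(p,p')-\mathrm{kl}(p,\tfrac12)=-\tfrac12\log(1-4\varepsilon^2)+\Delta\log\frac{1+2\varepsilon}{1-2\varepsilon}\le12\Delta\varepsilon\le\frac6L\,\mathrm{kl}(p,\tfrac12).
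$$

By the chain rule, the divergence between the laws of the first $t$ rounds under $\mathbb P_p$ and $\mathbb P_{p'}$ is

$$
\mathrm{kl}(p,p')\,\mathbb E_p[N_1(t)]\le(1+6/L)(g(t)+8)\le g(t)+21.
$$

Let $\widehat p=\widehat\mu_{1,n_0}$, which is observed on $E_t$. Put $\Gamma=e^{g(t)+25}$ and

$$
\varphi=\log\big(1+\Gamma\,\mathbf 1_{E_t}\,e^{-n_0(\widehat p-p)^2}\big).
$$

By Step 1 and $\mathbb E_p[(\widehat p-p)^2]\le1/(4n_0)$,

$$
\mathbb E_p[\varphi]\ge(1-1/L)\log\Gamma-\tfrac14\ge g(t)+22.
$$

The Donsker–Varadhan inequality bounds the divergence from below by $\mathbb E_p[\varphi]-\log\mathbb E_{p'}[e^\varphi]$. Hence $\mathbb E_{p'}[e^\varphi]\ge e$, and so

$$
\Gamma\,\mathbb E_{p'}\big[\mathbf 1_{E_t}e^{-n_0(\widehat p-p)^2}\big]\ge1.
$$

Integrating over the interval of values of $p$, which has length $\delta$, gives $\Gamma\,\mathbb P_{p'}(E_t)\sqrt{\pi/n_0}\ge\delta$. Since $L/2\le\log t\le L$, there is $\beta_0\in(0,1)$, depending only on $c$, such that

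$$
\mathbb P_{p'}(E_t)\ge\beta_0L^{1/2-c}/t.\tag{17}
$$

*Step 3: under $\mathbb P_{p'}$, the other arms use up the leading term.* Fix an arm $a\ne1$ and put $q=2\varepsilon(1+1/L)$. Let $\mathbb P''$ be the problem obtained from $\mathbb P_{p'}$ by letting arm $a$ return $1$ with probability $q$, and $1/2$ otherwise. Arm $a$ is then the only optimal arm, and all gaps are at least $\varepsilon/L$. Also $-\log(1-q)\le\xi(1+2/L)$. Put

$$
m=\left\lfloor\frac{L-(\ell+2)\log L}{\xi(1+2/L)}\right\rfloor.
$$

Under $\mathbb P''$, the first $m$ rewards of arm $a$ all equal $1/2$ with probability $(1-q)^m$. Together with (16), this gives

$$
\mathbb P_{p'}\{N_a(T)\le m\}\le(1-q)^{-m}\,\mathbb P''\{N_a(T)\le m\}\le\frac T{L^{\ell+2}}\cdot\frac{2L^\ell}T\le\frac1L.
$$

Let $S=T-N_1(T)$ be the number of suboptimal pulls under $\mathbb P_{p'}$. Summing over $a\ne1$, we obtain

$$
\mathbb E_{p'}\big[\min\{S,(K-1)m\}\big]\ge(K-1)\,m\,(1-1/L)\ge\frac{K-1}\xi\big(L-O(\log L)\big).\tag{18}
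$$

*Step 4: the two costs add up.* The intervals $(0,(K-1)m]$ and $(T_j/4,T_j/2]$, for $0\le j<J$, are disjoint. Moreover $S\ge T_j/2$ on $E_{T_j}$. Write $\mathbb E_{p'}[S]=\int_0^\infty\mathbb P_{p'}\{S\ge s\}\,ds$, and use (18) on the first interval and (17) on the others. The regret under $\mathbb P_{p'}$ then satisfies

$$
R_T=\varepsilon\,\mathbb E_{p'}[S]\ge\kappa\big(L-O(\log L)\big)+\frac{\beta_0}4\,\varepsilon JL^{1/2-c}.
$$

Here $\kappa\le(K-1)/2$ and $g(T)=L+O(\log L)$. In both cases of the theorem, $\varepsilon JL^{1/2-c}=JL^{-1/2-c-\gamma}\ge L^\gamma/3$. Comparing with (15) at $T_0=T$ gives

$$
\beta L^\gamma\ge\beta_0L^\gamma/12-O(\log L).
$$

Since $\gamma>0$, this is impossible for $\beta=\beta_0/13$ and $T$ large. ∎

### C.2. Proof of Proposition 4

Let $\Delta=4Q/\sqrt T$, $p=\frac12-\Delta$ and $p'=\frac12+\Delta$. The hypothesis gives $\mathbb E_p[N_1(T)]\le T/4$, so $F=\{N_2(T)>T/2\}$ has $\mathbb P_p(F)\ge1/2$. Since $\Delta^2\le1/20$, inequality (14) with $n=T$ gives $\mathbb P_{p'}(F)\ge\frac14e^{-320Q^2}$. Under $\mathbb P_{p'}$ we have $\kappa\le1/2$ and $R_T\ge\frac12\Delta T\,\mathbb P_{p'}(F)$, which is the claimed bound. ∎
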